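\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Lazard's correspondence for finite braces and skew braces beyond prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lazard's correspondence for braces is extended from prime power orders to all orders $n$ which are not divisible by $p^p$ for any prime $p$. Braces of such orders, including the simple ones, correspond bijectively to left nilpotent pre-Lie rings twisted by automorphisms of coprime order, with explicit formulas in both directions. All skew braces of these orders are classified up to isomorphism by twisted post-Lie rings. If the primes dividing $n$ are larger than its exponents, then the twist is just an action of the additive group. As applications we obtain formulas for numbers of Hopf--Galois structures, a description of a family of skew braces of order $p^aq$ by representations of a quiver, and a description of ideals.
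\end{abstract}

This paper starts from a proposal of Smoktunowicz \cite{S}, that pre-Lie algebras should be used to describe the structure of arbitrary finite braces. Following a suggestion of Rump \cite{Rump}, she obtained a correspondence between strongly nilpotent $\F_p$-braces and nilpotent pre-Lie algebras for large $p$. Trappeniers \cite{T} removed the assumption of right nilpotency and included skew braces. In particular, he showed that skew braces of order $p^k$ with $k<p$ correspond to left nilpotent post-Lie rings on nilpotent Lie rings.

The finite braces covered by these results are the direct products of their Sylow subbraces. In a general finite brace the Sylow subbraces act on each other \cite{Ba,BCJO,RN}, and these actions are what makes simple braces possible. For skew braces the Sylow subgroups need not even be normal in the additive group. Such braces and skew braces have mostly been classified one type of order at a time: see \cite{AB} for squarefree orders, \cite{AcB,CCD} for $p^2q$, and \cite{Cr} for a part of the case $p^2q^2$. This leaves the following question.

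\begin{question}\label{q1}
Suppose that Lazard's correspondence applies to the Sylow subbraces of a finite brace or skew brace $B$. Does it extend to $B$?
\end{question}

We answer this affirmatively for all braces, and for all skew braces whose two groups are soluble. We call the skew braces in question \emph{admissible}. Every skew brace of order $n$ is admissible if $p^p\nmid n$ for all primes $p$. This condition holds for about $72$ per cent of the positive integers, and for any prescribed exponents it holds once the primes are large enough.

For braces the answer is the formula
\[W(x)\circ b=W(x)+e^{L_x}\tau_x(b).\]
Here $L_x$ is left multiplication in a pre-Lie ring, $W$ is the usual map from the group of flows \cite{AG}, and the \emph{twist} $\tau_x$ is an automorphism of the pre-Lie ring whose order on each $p$-component is prime to $p$. Theorem \ref{braces} shows that every admissible brace is obtained in this way exactly once. For skew braces the twist acts on a Lie ring of order $n^2$ attached to a post-Lie ring. Theorems \ref{main} and \ref{iso} construct all admissible skew braces and determine when two of them are isomorphic. By Theorem \ref{large}, if every prime divisor of $n$ exceeds every exponent of $n$, then the data consist only of biadditive products and an action of an abelian group.

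The model for the twist is Auslander's theorem that a simply transitive group of affine motions has a simply transitive unipotent shadow \cite{Aus}. We use the known description of skew braces by trifactorised groups \cite{BEPP}. Sylow and Hall subbraces of skew braces were obtained in \cite{Tr,BPP}, and the existence part of Lemma \ref{adapted} is a variant of these results. Gluing braces along actions by automorphisms is a known way of constructing them \cite{CJR,Ei,BCJO}. Here it is shown to give all admissible braces. The tools from group theory are classical.

Our results have two limitations. They do not apply when a Sylow subbrace is outside the range of Lazard's correspondence. Also, as for $p$-groups, they reduce classification to a problem about Lie rings and do not produce lists.

In Section \ref{app} we count Hopf--Galois structures and work out an example. Section \ref{ideals} concerns ideals and simple braces.

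\section{Background information}

All groups and rings are finite. If $A$ is an abelian group, then $A_p$ is its Sylow $p$-subgroup, $A_{p'}$ is the sum of the other Sylow subgroups, and $x_p$ is the component of $x\in A$ in $A_p$. The exponent of $p$ in $n$ is $v_p(n)$.

A \emph{skew brace} \cite{GV} is a set $B$ with two group operations $\oplus$ and $\circ$ such that $a\circ(b\oplus c)=(a\circ b)\ominus a\oplus(a\circ c)$. The maps $\lambda_a(b)=\ominus a\oplus(a\circ b)$ give an action of $(B,\circ)$ on $(B,\oplus)$ by automorphisms. If $\oplus$ is commutative, then $B$ is a \emph{brace} and we write $+$ for $\oplus$. In this case $B^1=B$, and $B^{i+1}$ is spanned by the elements $\lambda_a(b)-b$ with $a\in B$, $b\in B^i$. Each $B_p$ and each $B_{p'}$ is a subbrace of a brace $B$.

A \emph{post-Lie ring} is a Lie ring $A$ with a biadditive product $x\cdot y=L_x(y)$ such that every $L_x$ is a derivation and
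\[L_{\{x,y\}}=L_xL_y-L_yL_x,\qquad\text{where }\{x,y\}=[x,y]+x\cdot y-y\cdot x.\]
The bracket $\{\,,\}$ defines a second Lie ring $L(A)$. If $[A,A]=0$, then $A$ is a \emph{pre-Lie ring}. Put $A^1=A$ and $A^{i+1}=A\cdot A^i+[A,A^i]$.

\medskip
{\bf Notation 1.} A \emph{frame} is a group $X$ of order $n^2$ with three subgroups $N,G,H$ of order $n$, which intersect pairwise trivially, and of which $N$ is normal. Thus $X=NG=NH=GH$. A morphism of frames is a homomorphism which maps each of the three subgroups into the corresponding one. A skew brace $B$ gives the frame
\[X(B)=(B,\oplus)\rtimes_\lambda(B,\circ),\qquad N=\{(a,0)\},\quad G=\{(0,a)\},\quad H=\{(a,a)\}.\]
Conversely, in any frame each $a\in N$ determines a unique $g_a\in G$ with $ag_a\in H$, and
\begin{equation}\label{frame}
a\oplus b=ab,\qquad a\circ b=ag_abg_a^{-1}
\end{equation}
make $N$ a skew brace. The map $a\mapsto ag_a$ is an isomorphism from $(N,\circ)$ onto $H$. These constructions are inverse equivalences of categories (see \cite{BEPP}).

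Lie frames $(\dd;\nn,\fg,\hh)$ are defined in the same way, with an ideal $\nn$ and subrings $\fg,\hh$. They are equivalent to post-Lie rings. The frame of $A$ is its \emph{double} $D(A)=A\times A$, where
\[[(a,x),(b,y)]=([a,b]+x\cdot b-y\cdot a,\ \{x,y\}),\]
and $\nn=\{(a,0)\}$, $\fg=\{(0,a)\}$, $\hh=\{(a,a)\}$. Conversely, a Lie frame gives the product $a\cdot b=[g,b]$ on $\nn$, where $g\in\fg$ is determined by $a+g\in\hh$. We identify $A$ with $\nn$.

\begin{lemma}\label{class}
Let $X=N\rtimes G$, and put $N_1=N$, $N_{i+1}=[N_i,X]$. Then the lower central series satisfies $\gamma_c(X)\le N_c\gamma_c(G)$. In a frame, $\gamma_c(X)=1$ if and only if $N_c=1$. The same holds for Lie rings.
\end{lemma}
\begin{proof}
The three subgroups lemma gives $[N,\gamma_j(G)]\le N_{j+1}$. So the subgroups $M_j=N_j\gamma_j(G)$ are normal, $M_1=X$ and $[M_j,X]\le M_{j+1}$. This proves the inclusion. Suppose that $X$ is a frame and $N_c=1$. Then $\gamma_c(H)\le G\cap H=1$. Since $G\cong X/N\cong H$, we get $\gamma_c(G)=1$, and so $\gamma_c(X)=1$. The converse holds because $N_c\le\gamma_c(X)$. For Lie rings use the Jacobi identity.
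\end{proof}

\begin{definition}
A group is \emph{admissible} if it is soluble and, for every prime $p$, its Sylow $p$-subgroups have class less than $p$. A Lie ring $\dd$ is admissible if every $\dd_p$ is nilpotent of class less than $p$. A skew brace $B$ is admissible if $X(B)$ is admissible, and a post-Lie ring $A$ is admissible if $D(A)$ is admissible.
\end{definition}

By Lemma \ref{class}, a post-Lie ring is admissible exactly when $(A_p)^p=0$ for all $p$. If $|A_p|<p^p$, this only says that $(A_p)^i=0$ for some $i$. For a brace $B$, the group $X(B)$ has Sylow subgroups $X(B_p)$ and Hall subgroups $X(B_{p'})$, so it is soluble by Hall's criterion, recalled below. Hence $B$ is admissible exactly when $(B_p)^p=0$ for all $p$. In particular the braces treated in \cite{S} are admissible.

\begin{lemma}\label{order}
If $p^p\nmid n$ for all primes $p$, then every skew brace of order $n$ is admissible.
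\end{lemma}
\begin{proof}
Since $4\nmid n$, a group of order $n$ has a subgroup of odd order and index at most $2$. It is therefore soluble \cite{FT}, and so $X(B)$ is soluble. Let $k=v_p(n)<p$. A Sylow $p$-subgroup of $X(B)$ which contains one of $G$ is a semidirect product of two groups of order $p^k$. By Lemma \ref{class} its class is at most $k$.
\end{proof}

We recall Lazard's correspondence \cite{K}. On an admissible Lie ring $\dd$ the Baker--Campbell--Hausdorff formula defines a group operation $\bullet$. This identifies admissible Lie rings with admissible nilpotent groups, with the same homomorphisms. Ideals are the normal subgroups, their cosets for $+$ and $\bullet$ agree, and $x\bullet y\bullet(-x)=e^{\ad x}(y)$. On a $p$-component all power series stop before $p$ occurs in a denominator.

By a \emph{Sylow system} $\Sigma$ of a group $X$ we mean a choice of a Hall $p'$-subgroup $K_p$ for each prime $p$. We use the following theorems of P. Hall \cite[Chapter I]{DH}. A group has a Sylow system if and only if it is soluble. In a soluble group every $p'$-subgroup lies in a Hall $p'$-subgroup, and any two Sylow systems are conjugate. The system $\Sigma$ \emph{reduces into} a subgroup $Y$ if the groups $K_p\cap Y$ form a Sylow system of $Y$, which is then denoted by $\Sigma\cap Y$. A morphism of groups with Sylow systems is a homomorphism $\varphi$ with $\varphi(K_p)\le\tilde K_p$ for all $p$.

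The next lemma is a standard consequence of the work of Hall and Higman.

\begin{lemma}\label{length}
If $X$ is admissible, then $X/O_{p'}(X)$ has a normal Sylow $p$-subgroup for every $p$.
\end{lemma}
\begin{proof}
We may assume that $O_{p'}(X)=1$. Then $Y=X/O_p(X)$ acts faithfully on the Frattini quotient $V$ of $O_p(X)$ \cite[Lemma 1.2.5]{HH}. Theorem B of \cite{HH} implies the following. If $p$ is odd and $Y$ is a soluble linear group in characteristic $p$, with $O_p(Y)=1$ and abelian Sylow $2$-subgroups, then each element of order $p$ has minimal polynomial $(t-1)^p$. For $p=2$ this conclusion is trivial.

Our group has abelian Sylow $2$-subgroups, being admissible. If $p$ divides $|Y|$, take a $p$-element $g\in X$ whose image has order $p$. Then $(g-1)^{p-1}\ne0$ on $V$, so the $p$-group $O_p(X)\langle g\rangle$ contains a nontrivial commutator of weight $p$. This is a contradiction.
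\end{proof}

\section{Lazard's correspondence for soluble groups}

\begin{definition}
A \emph{twist} of an admissible Lie ring $\dd$ is a map $\tau:\dd\to\Aut(\dd)$ such that
\begin{itemize}
\item[\rm(T1)] $\tau_x$ and $\tau_{x-x_p}$ agree on $\dd_p$, for all $x$ and $p$;
\item[\rm(T2)] $\tau_x\tau_y=\tau_{x\bullet\tau_x(y)}$ for all $x,y$.
\end{itemize}
A morphism of twisted Lie rings is a homomorphism $\varphi$ with $\varphi\tau_x=\tilde\tau_{\varphi(x)}\varphi$ for all $x$. We write $X(\dd,\tau)$ for the set $\dd$ with the operation
\[x\star y=x\bullet\tau_x(y).\]
\end{definition}

\begin{theorem}\label{groups}
The set $X(\dd,\tau)$ is an admissible group with the Sylow system $K_p=\dd_{p'}$. The map $\tau$ is a homomorphism from this group, and its image acts on $\dd_p$ as a $p'$-group. Every admissible group with a Sylow system arises from exactly one twisted Lie ring on the same set, and the morphisms on the two sides are the same maps.
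\end{theorem}
\begin{proof}
By (T2), the pairs $(x,\tau_x)$ form a subset of the finite group $(\dd,\bullet)\rtimes\Aut(\dd)$ which is closed under multiplication. So $\star$ is a group operation and $\tau$ is a homomorphism. The sets $\dd_p$ and $\dd_{p'}$ are invariant under automorphisms, so they are subgroups, and the group is soluble by Hall's criterion. By (T1), the operations $\star$ and $\bullet$ agree on $\dd_p$, and every $\tau_x$ acts on $\dd_p$ as an element of the $p'$-group $\dd_{p'}$ does. This proves the first two assertions.

Now let $X$ be admissible with a Sylow system $(K_p)$. Then $P_p=\bigcap_{q\ne p}K_q$ is a Sylow $p$-subgroup, and it acts regularly on the coset space $X/K_p$. Identify this space with $P_p$, and let $x_p\in P_p$ be defined by $x\in x_pK_p$. The subgroup $O_{p'}(X)$ acts trivially. By Lemma \ref{length}, $P_p$ is therefore a regular \emph{normal} subgroup of the permutation group induced by $X$. Consequently $x\in X$ acts by
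\[y\longmapsto x_p\,\sigma^p_x(y),\]
where $\sigma^p:X\to\Aut(P_p)$ is a homomorphism which is trivial on $P_p$.

The map $x\mapsto(x_p)_p$ from $X$ to $\prod_pP_p$ is injective, since $\bigcap_pK_p=1$, and so it is bijective. Transport the direct product operation to $X$ and call it $\bullet$. Let $\dd$ be the Lie ring of $(X,\bullet)$. Then $\dd_p=P_p$, the $p$-component of $x$ is $x_p$, and $\dd_{p'}=K_p$. Let $\tau_x$ act on $\dd_p$ as $\sigma^p_x$. The equality $(xy)_p=x_p\sigma^p_x(y_p)$ says that $xy=x\bullet\tau_x(y)$, and (T2) follows. The elements $x$ and $x-x_p$ lie in the same coset of $K_q$ for each $q\neq p$. Hence they lie in the same coset of $P_p$, which gives (T1).

If we start from $X(\dd,\tau)$, then the coset $x\star\dd_{p'}=x\bullet\dd_{p'}$ consists of the elements with the same $p$-component as $x$. So the construction returns the operation $\bullet$, and then also $\tau$. This proves uniqueness.

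A morphism of twisted Lie rings preserves $\star$ and the Sylow systems. Conversely, let $\varphi$ be a morphism of groups with Sylow systems. Then $\varphi(P_p)\le\tilde P_p$ and $\varphi(x)_p=\varphi(x_p)$. So $\varphi$ is the product of its restrictions to the groups $P_p$. It therefore preserves $\bullet$ and is a Lie ring homomorphism. Applying it to $x\star y=x\bullet\tau_x(y)$ gives $\varphi\tau_x=\tilde\tau_{\varphi(x)}\varphi$.
\end{proof}

By uniqueness, an abelian group corresponds to itself, with the zero bracket and the trivial twist. In the rest of this section $X=X(\dd,\tau)$ and $\Sigma=(\dd_{p'})$.

\begin{corollary}\label{sub}
Let $Y$ be a subset of $\dd$.
\begin{enumerate}
\item $Y$ is a subgroup of $X$ into which $\Sigma$ reduces if and only if $Y$ is a subring and $\tau_y(Y)=Y$ for all $y\in Y$.
\item $Y$ is a normal subgroup of $X$ if and only if $Y$ is an ideal, $\tau_x(Y)=Y$ for all $x\in\dd$, and $\tau_y$ acts trivially on $\dd/Y$ for all $y\in Y$. In this case $\tau$ induces a twist of $\dd/Y$, whose group is $X/Y$.
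\end{enumerate}
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{groups}, applied to the morphisms $Y\to X$ and $X\to X/Y$. In the first part, the conditions say that $\tau$ restricts to a twist of $Y$, so they are sufficient. In the second part they give $x\star Y=x\bullet Y=x+Y$. For $y\in Y$, the maps $\tau_{x\star y}=\tau_x\tau_y$ and $\tau_x$ agree on $\dd/Y$. So $\tau$ induces a twist of $\dd/Y$, and $Y$ is the kernel of a morphism.
\end{proof}

For $Y\subseteq\dd$ put $C(Y)=\{x\in\dd:\tau_y(x)=x\text{ for all }y\in Y\}$.

\begin{lemma}\label{change}
Let $\Sigma$ reduce into a subgroup $Y$, and let $x\in X$. The conjugate system $x\Sigma x^{-1}$ meets $Y$ in $\Sigma\cap Y$ if and only if $x\in C(Y)$. In this case
\[x^{-1}\star y\star x=\tau_x^{-1}e^{-\ad x}(y)\qquad\text{for }y\in Y.\]
In particular, $X$ has exactly $|\dd:C(\dd)|$ Sylow systems.
\end{lemma}
\begin{proof}
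The first condition says that, for each $p$, the group $Y_{p'}$ fixes the coset $x\star K_p$. For $y\in Y_{p'}$ we have $(y\star x)_p=\tau_y(x_p)$. By (T1), the condition is therefore equivalent to $x\in C(Y)$. If it holds and $z=x^{-1}\star y\star x$, then $x\bullet\tau_x(z)=y\star x=y\bullet x$, which gives the formula. Taking $Y=X$ shows that the stabiliser of $\Sigma$ is $C(\dd)$.
\end{proof}

We call a twist \emph{additive} if its image is abelian. The name is explained by the following result.

\begin{proposition}\label{additive}
The additive twists are exactly the homomorphisms $\tau:(\dd,+)\to\Aut(\dd)$ such that
\[\tau_{[x,y]}=1,\qquad\tau_{\tau_x(y)}=\tau_y\qquad\text{for all }x,y,\]
and $\tau_x$ acts trivially on $\dd_p$ whenever $x\in\dd_p$.
\end{proposition}
\begin{proof}
Let $\tau$ be additive, with kernel $Y$. Since $X/Y$ is abelian, Corollary \ref{sub} shows that $\dd/Y$ has the zero bracket and the trivial twist. So $[x,y]$, $\tau_x(y)-y$ and $(x\star y)-(x+y)$ lie in $Y$. As $\tau$ is constant on the cosets $x\star Y=x+Y$, the stated identities follow. The last condition follows from (T1). Conversely, the conditions give (T1) at once. They give (T2) because $x\bullet z\equiv x+z$ modulo $[\dd,\dd]$.
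\end{proof}

\section{From finite skew braces to post-Lie rings and back}

\begin{definition}
A \emph{twisted post-Lie ring} is an admissible post-Lie ring $A$ with a twist $\tau$ of its double $(\dd;\nn,\fg,\hh)$ such that
\begin{itemize}
\item[\rm(C1)] every $\tau_x$ preserves $\nn$, and $\tau_a$ acts trivially on $\dd/\nn$ for $a\in\nn$;
\item[\rm(C2)] $\tau_g(\fg)=\fg$ for $g\in\fg$, and $\tau_h(\hh)=\hh$ for $h\in\hh$.
\end{itemize}
A morphism is a homomorphism of post-Lie rings which induces a morphism of the twisted doubles.
\end{definition}

By Corollary \ref{sub}, these conditions make $(X(\dd,\tau);\nn,\fg,\hh)$ a frame. We write $B(A,\tau)$ for the skew brace on the set $A=\nn$ given by (\ref{frame}). Thus
\[a\oplus b=a\bullet\tau_a(b),\qquad a\circ b=a\star g_a\star b\star g_a^{-1}.\]

To go in the other direction we need a Sylow system of $X(B)$ which reduces into both $G$ and $H$. We call such a system \emph{adapted}.

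\begin{lemma}\label{adapted}
Let $X$ be a soluble frame and let $S$ be the set of its Sylow systems. Let $S_G$ and $S_H$ consist of those which reduce into $G$ and into $H$. Then the number of adapted systems is $|S_G||S_H|/|S|$, and it is not zero.
\end{lemma}
\begin{proof}
Each Hall $p'$-subgroup of $G$ lies in one of $X$, so $S_G$ is not empty. The same holds for $S_H$. The group $X$ acts transitively on $S$, and $S_G$, $S_H$ are invariant under $G$, $H$ respectively. Write $w\in X$ as $gh$ with $g\in G$, $h\in H$. Then
\[|S_G\cap wS_H|=|g^{-1}S_G\cap hS_H|=|S_G\cap S_H|.\]
By transitivity, the average of the left side over $w$ is $|S_G||S_H|/|S|$.
\end{proof}

\begin{theorem}\label{main}
Every admissible skew brace is isomorphic to some $B(A,\tau)$. More precisely, the category of twisted post-Lie rings is equivalent to the category of admissible skew braces with an adapted Sylow system. The number of adapted systems of $B(A,\tau)$ is
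\[m(A,\tau)=\frac{|\nn\cap C(\fg)|\,|\nn\cap C(\hh)|}{|C(\dd)|}.\]
\end{theorem}
\begin{proof}
Let $B$ be admissible. By Lemma \ref{adapted} it has an adapted system $\Sigma$. Let $(\dd,\tau)$ be the twisted Lie ring of $(X(B),\Sigma)$. By Corollary \ref{sub}, the sets $N,G,H$ are an ideal and two subrings of $\dd$, and they satisfy (C1) and (C2). Their orders and intersections show that they form a Lie frame. This frame is the double of a post-Lie ring $A$, and $B\cong B(A,\tau)$.

Conversely, the system $(\dd_{p'})$ is adapted for $B(A,\tau)$. By Theorem \ref{groups} the two constructions are inverse to each other. On both sides the morphisms are the maps which are morphisms in the sense of that theorem and respect the three subsets. So we have an equivalence.

Let $n=|A|$. By Lemma \ref{change} we have $|S|=n^2/|C(\dd)|$, and $G$ has $n/|\fg\cap C(\fg)|$ Sylow systems. By the same lemma, exactly $|C(\fg)|/|C(\dd)|$ members of $S_G$ meet $G$ in $\Sigma\cap G$. The same number lie over any other Sylow system of $G$, by conjugacy. The group $\tau(\fg)$ preserves the decomposition $\dd=\nn\oplus\fg$, so $|C(\fg)|=|\nn\cap C(\fg)|\,|\fg\cap C(\fg)|$. Hence
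\[|S_G|=n\,|\nn\cap C(\fg)|/|C(\dd)|,\]
and similarly for $H$. The formula now follows from Lemma \ref{adapted}.
\end{proof}

\begin{theorem}\label{large}
Suppose that $q>v_p(n)$ for all primes $p,q$ dividing $n$. Then every skew brace of order $n$ is admissible, and every twisted post-Lie ring of order $n$ has an additive twist.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{order}. Let $T$ be the group induced by $\tau$ on $\dd_p$. It is a $p'$-group which preserves $\nn_p$, and the primes dividing $|T|$ divide $n$. Take a composition series of the $T$-module $\dd_p$ through $\nn_p$. Its factors have dimension at most $v_p(n)$ over $\F_p$.

Since $p\nmid|T|$, the degree of each absolutely irreducible constituent of a factor divides $|T|$. This degree is smaller than every prime divisor of $|T|$, so it is $1$. Thus $[T,T]$ acts trivially on all the factors. It is therefore a $p$-group, and so it is trivial. This holds for every $p$, so the image of $\tau$ is abelian.
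\end{proof}

\section{The correspondence is one-to-one}

For skew braces we must account for the choice of an adapted system. Changing it moves the subrings $\fg$ and $\hh$ by explicit linear maps.

\begin{theorem}\label{iso}
The skew braces $B(A,\tau)$ and $B(\tilde A,\tilde\tau)$ are isomorphic if and only if there are $x\in C(\fg)$, $y\in C(\hh)$ and an isomorphism of twisted Lie rings $\varphi:\dd\to\tilde\dd$ such that
\[\varphi(\nn)=\tilde\nn,\qquad\varphi\big(\tau_x^{-1}e^{-\ad x}\fg\big)=\tilde\fg,\qquad\varphi\big(\tau_y^{-1}e^{-\ad y}\hh\big)=\tilde\hh.\]
If $\tau$ is additive, then the factors $\tau_x^{-1}$ and $\tau_y^{-1}$ may be omitted.
\end{theorem}
\begin{proof}
Let $X,\tilde X$ be the two frames, with adapted systems $\Sigma,\tilde\Sigma$. We write their products by juxtaposition. By Lemma \ref{change}, the two subrings to which $\varphi$ is applied are the subgroups $x^{-1}Gx$ and $y^{-1}Hy$.

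Suppose that $x,y,\varphi$ exist. Write $xy^{-1}=gh$ with $g\in G$, $h\in H$, and put $w=g^{-1}x=hy$. Then $w^{-1}Gw=x^{-1}Gx$ and $w^{-1}Hw=y^{-1}Hy$. So $z\mapsto\varphi(w^{-1}zw)$ is an isomorphism of frames.

Conversely, let $\psi:X\to\tilde X$ be an isomorphism of frames. Then $\psi^{-1}(\tilde\Sigma)$ is an adapted system of $X$, and it equals $w\Sigma w^{-1}$ for some $w$. The Sylow systems of $G$ are conjugate in $G$. So there is $g\in G$ such that, for $x=g^{-1}w$, the system $x\Sigma x^{-1}$ meets $G$ in $\Sigma\cap G$. By Lemma \ref{change}, $x\in C(\fg)$. In the same way we find $y=h^{-1}w\in C(\hh)$ with $h\in H$.

The map $\varphi(z)=\psi(wzw^{-1})$ sends $\Sigma$ to $\tilde\Sigma$, so it is an isomorphism of twisted Lie rings. It sends $N$, $x^{-1}Gx=w^{-1}Gw$ and $y^{-1}Hy=w^{-1}Hw$ to $\tilde N$, $\tilde G$ and $\tilde H$, as required.

Finally let $\tau$ be additive. By Proposition \ref{additive}, the group $\tau(\dd)=\tau(\fg)\tau(\hh)$ consists of automorphisms of the twisted Lie ring, and they preserve $\nn$. The subgroup $\tau(\fg)$ preserves $e^{-\ad x}\fg$, and $\tau(\hh)$ preserves $e^{-\ad y}\hh$. Choose $s\in\tau(\hh)$ and $t\in\tau(\fg)$ with $\tau_x^{-1}\in s\,\tau(\fg)$ and $\tau_y^{-1}\in t\,\tau(\hh)$. Then $st$ maps these two subrings to $\tau_x^{-1}e^{-\ad x}\fg$ and $\tau_y^{-1}e^{-\ad y}\hh$. So the two factors can be absorbed into $\varphi$.
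\end{proof}

For braces there is no choice to make, and the double is not needed. A \emph{twisted pre-Lie ring} is an admissible pre-Lie ring $A$ with a twist $\tau$ of $L(A)$ whose values are automorphisms of the product $\cdot$. Its morphisms are the pre-Lie ring homomorphisms which are morphisms of the twisted Lie rings. For $x\in A$ put
\[W(x)=x+\frac1{2!}\,x\cdot x+\frac1{3!}\,x\cdot(x\cdot x)+\cdots.\]

\begin{theorem}\label{braces}
Let $(A,\tau)$ be a twisted pre-Lie ring. Then $W$ is bijective, and
\begin{equation}\label{formula}
W(x)\circ b=W(x)+e^{L_x}\tau_x(b)
\end{equation}
defines an admissible brace $(A,+,\circ)$. The map $W$ is an isomorphism from $X(L(A),\tau)$ onto $(A,\circ)$. Every admissible brace arises from exactly one twisted pre-Lie ring with the same addition, and the morphisms on the two sides are the same maps.

The inverse construction is as follows. Let $a\in A$ and $x=W^{-1}(a)$, and let $u$ be the restriction of $\lambda_{a_p}$ to $A_p$. Then
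\[x_p=\sum_{k=0}^{p-2}\frac{(1-u)^k}{k+1}(a_p),\qquad L_x|_{A_p}=\log u,\qquad\tau_x|_{A_p}=\lambda_{a-a_p}|_{A_p}.\]
\end{theorem}
\begin{proof}
Let $B$ be an admissible brace. The subgroups $X(B_{p'})$ form an adapted Sylow system, and every brace homomorphism respects these systems. Let $(A,\tau)$ be the resulting twisted post-Lie ring. Since $N$ is abelian, $A$ is a pre-Lie ring with additive group $(B,+)$, and $\tau_a$ is trivial on $\nn$ for $a\in\nn$. It is also trivial on $\dd/\nn$, by (C1). So its order on $\dd_p$ is both a power of $p$ and prime to $p$. Hence $\tau_a=1$.

It follows that $\tau_z$ depends only on the coset $z\star\nn=z+\nn$. This coset meets both $\fg$ and $\hh$, so by (C2) the map $\tau_z$ preserves $\nn$, $\fg$ and $\hh$. It is therefore induced by an automorphism of $A$, and we can write
\begin{equation}\label{diag}
\tau_{(a,x)}(b,y)=(\tau_x(b),\tau_x(y)).
\end{equation}
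Since $\dd/\nn=L(A)$, this makes $A$ a twisted pre-Lie ring.

Conversely, for any twisted pre-Lie ring, (\ref{diag}) is a twist of $D(A)$ satisfying (C1) and (C2). The group $N$ is then $(A,+)$, so we obtain a brace. We compute its multiplication. Let $g=(0,x)$. As $\nn$ is an abelian ideal, the Baker--Campbell--Hausdorff formula takes its usual form for affine maps:
\[\Big(\sum_{k\ge0}\frac{(\ad g)^k}{(k+1)!}(v)\Big)\bullet g=v+g\qquad\text{for }v\in\nn.\]
Taking $v=(x,0)$ gives $(W(x),0)\star(0,x)=(x,x)\in H$. Hence $g_{W(x)}=(0,x)$. By Notation 1, $W$ is an isomorphism from $X(L(A),\tau)\cong H$ onto $(A,\circ)$.

For $b\in\nn$, the element $z=g\star b\star g^{-1}$ lies in $\nn$, so $z\bullet g=z\star g=g\bullet\tau_g(b)$. Thus $z=e^{L_x}\tau_x(b)$, which proves (\ref{formula}). Since $W$ preserves $A_{p'}$, the subgroup $\dd_{p'}$ is $X(A_{p'})$, so we recover the Sylow system chosen above. The assertions on uniqueness and morphisms now follow from Theorem \ref{main}.

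Finally, $\lambda_{W(x)}=e^{L_x}\tau_x$, $a_p=W(x_p)$ and $a-a_p=W(x-x_p)$. On $A_p$ we have $\tau_{x_p}=1$ and $L_{x-x_p}=0$. Hence $u=e^{L_x}$ and $\lambda_{a-a_p}=\tau_x$ on $A_p$. The formula for $x_p$ follows from $L_x^{p-1}(A_p)=0$ and the power series identity $t/(e^t-1)=\sum_k(1-e^t)^k/(k+1)$.
\end{proof}

If the order is a prime power, then the twist is trivial by (T1), and we recover the group of flows used in \cite{S,T}. Some restriction on the Sylow subbraces is necessary. For example, the symmetric group $S_4$ is the multiplicative group of a brace \cite{Ba}, but it does not satisfy the conclusion of Lemma \ref{length} for $p=2$.

\section{Applications: Hopf--Galois structures and skew braces of order $p^aq$}\label{app}

Consider a Galois field extension with group $(\Gamma,\circ)$. Its Hopf--Galois structures correspond bijectively to the operations $\oplus$ which make $(\Gamma,\oplus,\circ)$ a skew brace \cite{ST}. The structures of \emph{abelian type} are those for which $\oplus$ is commutative.

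\begin{theorem}\label{count}
Let $\Gamma$ be a group whose order is not divisible by $p^p$ for any prime $p$.
\begin{enumerate}
\item Write $\Gamma=X(\mathfrak l,\theta)$ as in Theorem \ref{groups}. Let $c_p$ be the number of left nilpotent pre-Lie products on $\mathfrak l_p$ which satisfy $x\cdot y-y\cdot x=[x,y]$ and are invariant under all $\theta_z$. The number of Hopf--Galois structures of abelian type is
\[|\mathfrak l:C(\mathfrak l)|\prod_pc_p.\]
In particular, $\Gamma$ is the multiplicative group of a brace if and only if every $c_p$ is nonzero.
\item The number of all Hopf--Galois structures is
\[|\Aut\Gamma|\sum_{(A,\tau)}\frac1{m(A,\tau)\,|\Aut(A,\tau)|},\]
where the sum is over the isomorphism classes of twisted post-Lie rings for which $(\fg,\star)\cong\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{order}, all the skew braces concerned are admissible. So is $\Gamma$, as the trivial skew brace on $\Gamma$ shows.

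A brace structure on $\Gamma$ determines the Sylow system $\Sigma$ of its additive Hall subgroups, and a twisted pre-Lie ring $A$. By Theorems \ref{braces} and \ref{groups}, $W$ is an isomorphism from the twisted Lie ring $L(A)$ onto the twisted Lie ring of $(\Gamma,\Sigma)$. It therefore transports the product of $A$ to an invariant pre-Lie product on that ring.

Conversely, a Sylow system together with such a product on each $p$-component is a twisted pre-Lie ring. Pulling back its addition along $W$ gives a brace structure on $\Gamma$ with the given Sylow system. These constructions are inverse to each other, because $W$ commutes with isomorphisms. There are $|\mathfrak l:C(\mathfrak l)|$ Sylow systems and they are all conjugate, so the first part follows.

A skew brace $B$ with multiplicative group isomorphic to $\Gamma$ accounts for exactly $|\Aut\Gamma|/|\Aut B|$ operations on $\Gamma$. The group $\Aut B$ acts on the $m$ adapted systems of $B$. By Theorem \ref{main}, the orbits correspond to the isomorphism classes of pairs $(A,\tau)$ giving $B$, and the stabilisers are the groups $\Aut(A,\tau)$. The sum of $1/|\Aut(A,\tau)|$ over these classes is therefore $m/|\Aut B|$. This gives the second part.
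\end{proof}

The first part shows that Rump's suggestion \cite{Rump} holds for all groups of these orders, provided that the pre-Lie products are required to be invariant under the twist.

We now work out an example. Let $p,q$ be primes with $q\mid p-1$.

\begin{proposition}\label{paq}
Twisted post-Lie rings of order $p^aq$ are given by triples $(P,\alpha,\beta)$ as follows. Here $P$ is an admissible post-Lie ring of order $p^a$, with double $(\dd_p;\nn_p,\fg_p,\hh_p)$, and $\alpha,\beta$ are commuting automorphisms of $\dd_p$ such that:
\begin{itemize}
\item $\alpha^q=\beta^q=1$, $\alpha(\fg_p)=\fg_p$ and $\beta(\hh_p)=\hh_p$;
\item $\alpha$ and $\beta$ preserve $\nn_p$ and agree on $\dd_p/\nn_p$.
\end{itemize}
Two triples give isomorphic twisted rings exactly when they are isomorphic after replacing one pair $(\alpha,\beta)$ by $(\alpha^k,\beta^k)$, with $k$ prime to $q$.
\end{proposition}
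\begin{proof}
The ring $A_q$ has order $q$ and zero product, so $\dd_q=\F_q^2$ is abelian. The twist acts on it as a $p$-group preserving a line. Since $p\nmid q(q-1)$, this action is trivial. By (T1) and (T2), the twist is then a homomorphism $\dd_q\to\Aut(\dd_p)$, and by Proposition \ref{additive} every such homomorphism is a twist.

Choose a generator $e$ of $A_q$, and put $\alpha=\tau_{(0,e)}$ and $\beta=\tau_{(e,e)}$. Then (C1) and (C2) become the stated conditions. Replacing $e$ by $ke$ replaces $\alpha,\beta$ by their $k$-th powers.
\end{proof}

Let $Q_q$ be the quiver with vertices $i\in\Z/q$ and $(i,j)\in(\Z/q)^2$, and with one arrow from $k$ to $(i,j)$ whenever $k\in\{i,j\}$. A representation over $\F_p$ consists of spaces $U_i$ and $N_{ij}$, and a linear map for each arrow. The sum of these maps is a map $f:\bigoplus U_i\to\bigoplus N_{ij}$. We call the representation \emph{invertible of rank $a$} if $f$ is a bijection between spaces of dimension $a$. The group $(\Z/q)^\times$ acts on the quiver by multiplying all indices.

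\begin{theorem}\label{quiver}
Let $a\ge1$. Consider the skew braces of order $p^aq$ which contain the trivial brace on $\F_p^a$ as a subbrace. Their isomorphism classes correspond bijectively to the orbits of $(\Z/q)^\times$ on the isomorphism classes of invertible representations of $Q_q$ of rank $a$.
\end{theorem}
\begin{proof}
The group $X(B)$ has a Sylow subgroup $X(\F_p^a)=\F_p^{2a}$ and abelian Sylow $q$-subgroups. It is soluble by Burnside's theorem, so $B$ is admissible. These skew braces therefore come exactly from the triples in Proposition \ref{paq} for which $\dd_p$ is an abelian Lie algebra over $\F_p$. The twist is additive and $\ad=0$. So by Theorem \ref{iso}, two such skew braces are isomorphic exactly when their twisted rings are.

Fix $\zeta\in\F_p$ of order $q$. Let $E_{ij}\subseteq\dd_p$ be the subspace on which $\alpha=\zeta^i$ and $\beta=\zeta^j$, and put $N_{ij}=\nn_p\cap E_{ij}$. Let $U_i$ be the $\zeta^i$-eigenspace of $\alpha=\beta$ on $U=\dd_p/\nn_p$. The subspaces $\fg_p$ and $\hh_p$ are the images of linear sections $s,t:U\to\dd_p$. Their invariance means that
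\[s(U_k)\subseteq\bigoplus_jE_{kj},\qquad t(U_k)\subseteq\bigoplus_iE_{ik}.\]
Thus $f=t-s:U\to\nn_p$ is a representation of $Q_q$. It is invertible exactly when $\fg_p\cap\hh_p=0$.

The components $U_k\to E_{kk}$ of $s$ form a section which commutes with $\alpha$ and $\beta$. This identifies $\dd_p$ with $\nn_p\oplus U$. For $u\in U_k$ we then have
\[s(u)=u-\sum_{j\ne k}f(u)_{kj},\qquad t(u)=u+\sum_if(u)_{ik}.\]
So the representation determines the triple up to isomorphism, and these formulas construct a triple from any invertible representation. Replacing $\alpha,\beta$ by their $k$-th powers multiplies the indices by $k$.
\end{proof}

Among these skew braces, the braces are those with $\alpha=\beta$, and their number does not depend on $p$. The others occur in families. For example, take $U_0=U_1=N_{01}=N_{10}=\F_p^k$, with three identity maps and one matrix $M$ such that $M-1$ is invertible. Matrices which are not conjugate give skew braces which are not isomorphic. Counting characteristic polynomials, we obtain at least $(p-1)p^{k-1}$ skew braces of order $p^{2k}q$.

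As a check on Theorem \ref{count}, let $\Gamma$ be nonabelian of order $pq$. We may normalise $U=U_1$. Then $\nn_p=N_{ij}$ with $1\in\{i,j\}$, which gives $2q-1$ twisted rings, each with $p-1$ automorphisms. We have $m=p$ for $(i,j)=(0,1),(1,0)$, and $m=1$ otherwise. Since $|\Aut\Gamma|=p(p-1)$, there are $p(2q-3)+2$ Hopf--Galois structures, in agreement with Byott \cite{By}.

\section{Ideals and simple braces}\label{ideals}

The ideals of a skew brace, or of a post-Lie ring, are the kernels of its homomorphisms.

\begin{proposition}\label{ideal}
A subset $I$ is an ideal of $B(A,\tau)$ if and only if it is an ideal of the post-Lie ring $A$, the subring $D(I)$ is invariant under all $\tau_z$, and $\tau_z$ acts trivially on $D(A)/D(I)$ for $z\in D(I)$.

For the brace of a twisted pre-Lie ring, this means that $I$ is an ideal of $A$ which is invariant under all $\tau_x$, and that $\tau_x(b)-b\in I$ for all $x\in I$, $b\in A$.
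\end{proposition}
\begin{proof}
Let $I$ be an ideal of $B$. The quotient $B/I$ is admissible, and the image of an adapted system is adapted. By Theorem \ref{main}, the quotient map is a morphism of twisted post-Lie rings with kernel $I$. The induced map of doubles has kernel $D(I)$, and Corollary \ref{sub} gives the conditions.

Conversely, under these conditions $\tau$ induces a twist of $D(A/I)$, by the same corollary. It satisfies (C1) and (C2), so $I$ is the kernel of a morphism. The last assertion follows from (\ref{diag}).
\end{proof}

Thus a pre-Lie ring can be nilpotent while its twisted brace is simple. Let $p\ne q$ be odd primes. For $r\in\{p,q\}$, let $V_r$ be a nonzero $\F_r$-space with a nondegenerate symmetric bilinear form, and put
\[A_r=V_r\oplus\F_r,\qquad(v,s)\cdot(w,t)=(0,\langle v,w\rangle).\]
Let $\rho_p$ be an isometry of $V_p$ of order $q$, and $\rho_q$ an isometry of $V_q$ of order $p$, both without nonzero fixed vectors. For instance, $V_p$ can be the augmentation ideal of the group algebra $\F_p[C_q]$. Let $(v,s)\in A_p$ act on $V_q$ by $\rho_q^s$ and trivially on the other summands, and symmetrically for $A_q$. By Proposition \ref{additive} this is a twist of $A=A_p\oplus A_q$.

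An ideal of the brace which meets $A_p$ nontrivially contains $(0,1)\in A_p$. By Proposition \ref{ideal} it then contains $(\rho_q-1)V_q=V_q$, hence $A_q$, and by symmetry $A_p$. So the brace is simple. Simple braces of this kind were constructed as asymmetric products in \cite{BCJO2}. Theorem \ref{braces} and Proposition \ref{ideal} show that every admissible simple brace is a twist of a left nilpotent pre-Lie ring.

We end with two questions.

\begin{question}
Is there a description in terms of Lie rings of the braces whose multiplicative group has $p$-length two for some prime $p$, and $q$-length at most one for all other primes $q$?
\end{question}

\begin{question}
For which exponents $a_1,\dots,a_r$ is there a simple skew brace of order $p_1^{a_1}\cdots p_r^{a_r}$ with all the primes $p_i$ arbitrarily large?
\end{question}

\end{document}
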